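\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\PER}{\operatorname{PER}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\nuo}{\nu^{\circ}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheoremstyle{plainsl}{8pt}{8pt}{\slshape}{0pt}{\bfseries}{.}{5pt}{}
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
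\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{The Bhargava greedoid as a linking greedoid,\\ and the fields that represent it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be a finite ultrametric space with weighted points. Grinberg and
Petrov proved that the subsets of $E$ having the largest perimeter for their
size form a strong greedoid, the Bhargava greedoid, and asked whether it is a
linking greedoid. We show that it is. We also find all fields over which it
is a Gaussian elimination greedoid: they are the fields with at least $\tau$
elements, where $\tau$ counts ties among the generalized Bhargava invariants
of the balls of $E$. This answers a question of Grinberg.

The first result holds for all concave phylogenetic functions in the sense
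of Grinberg and Liber, and the second for all strictly concave ones. Without
strictness, no such threshold need exist. For $n$ points, we show that every
field with at least $2^n$ elements works, and that this bound is optimal up
to a constant factor in the exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the subsets of a finite set $E$ that maximize a measure
of diversity among all subsets of the same size. Motivated by Bhargava's
$P$-orderings \cite{Bha97}, Grinberg and Petrov \cite{GP21} took this measure
to be the perimeter: the sum of the weights and of the pairwise ultrametric
distances of the chosen points. They proved that the maximizing subsets form
a strong greedoid \cite[Theorem 6.1]{GP21}, and asked whether it is a linking
greedoid, that is, whether it can be described by disjoint paths in a
directed graph \cite[Question 6.5]{GP21}. Strong greedoids also arise from
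phylogenetic diversity \cite{MSS07} and from $r$-removed perimeters
\cite{KM23}.

The theorem of Grinberg and Petrov has since been strengthened twice.
Grinberg \cite[Sections 4 and 5]{Gri24} represented the Bhargava greedoid by
a matrix over any field whose size is at least the largest number of mutually
equidistant points. He showed that this condition is necessary when the
weights are constant, and asked whether, for arbitrary weights, the
admissible fields are still those whose size reaches some threshold. Grinberg
and Liber \cite{GL26} replaced the perimeter by an arbitrary concave
phylogenetic function, and represented the resulting greedoid by a rational
matrix whose relevant minors are nonnegative. They asked whether these more
general greedoids are linking greedoids, and for a bound on the size or the
characteristic of a field that guarantees a representation
\cite[Questions 6.1 and 6.2]{GL26}.

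We answer these four questions. Every concave phylogenetic function yields a
linking greedoid (Theorem~\ref{thm.link}). For strictly concave functions,
which include all perimeters, we determine the admissible fields exactly
(Theorem~\ref{thm.exact} and Corollary~\ref{cor.ultra}); strictness cannot be
dropped (Proposition~\ref{prop.16}). For arbitrary concave functions on $n$
points, the best bound on the size, or on the characteristic, is
$2^{\Theta(n)}$ (Theorem~\ref{thm.exp} and Corollary~\ref{cor.exp}).

Several of our tools are borrowed. Concave phylogenetic functions are the
laminar concave functions of discrete convex analysis \cite{Mur03}, and
Lemma~\ref{lem.merge} is the usual marginal analysis of such functions. The
passage from paths to matrices is Lindstr\"om's \cite{Lin73}. Vandermonde
matrices appear in both \cite{Gri24} and \cite{GL26}; we save on the field by
applying them only to rows that are tied. Boretsky \cite{Bor22} has described
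totally nonnegative flags by disjoint paths, which suggests another route
from \cite{GL26} to Theorem~\ref{thm.link}; our proof is direct.

The exponential lower bound is proved for a lattice path matroid
\cite{BMN03} (for constructions of representations of such matroids, see
\cite{Pad23}). It uses the theorem of Breuillard and Gamburd \cite{BG10} on
expansion in $\SL_2(\FF_p)$. The closest earlier lower bound that we know is
that of Gopi, Guruswami and Yekhanin \cite[Section 3]{GGY20} for maximally
recoverable codes. Translated to our setting, it concerns the functions
$A\mapsto\sum_i\min\set{a,\abs{A\cap B_i}}$ with disjoint $B_i$, and gives
$2^{\Omega(\sqrt n)}$. That bound applies to every finite field, whereas ours
applies to the prime fields outside a sparse exceptional set.

\section{The setup}

Throughout, $E$ is a set of $n\geq1$ \defn{points}, $\VV$ is a totally
ordered abelian group (for instance $\mathbb{R}$), and $\KK$ is a field.

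\subsection{Defining concave phylogenetic functions}

A \defn{hierarchy} on $E$ is a collection of nonempty subsets of $E$, called
\defn{clusters}, such that $E$ and all singletons are clusters and any two
clusters are nested or disjoint. The \defn{children} of a cluster $L$ with
$\abs L\geq2$ are the maximal clusters properly contained in $L$. They
partition $L$.

\begin{definition}
Fix a hierarchy on $E$ and, for each cluster $L$, a sequence
$\delta_L(1)\geq\delta_L(2)\geq\cdots\geq\delta_L(\abs L)$ in $\VV$. The
function
\[
\Psi(A)=\sum_{L}\ \sum_{j=1}^{\abs{A\cap L}}\delta_L(j)\qquad(A\subseteq E)
\]
is called a \defn{concave phylogenetic function}. It is \defn{strictly
concave} if $\delta_L$ is strictly decreasing for every cluster $L\neq E$.
We write $\calF$ for the collection of all $A\subseteq E$ that maximize
$\Psi$ among the $\abs A$-element subsets of $E$.
\end{definition}

Up to an additive constant, these are the sums over all clusters $L$ of
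concave functions of $\abs{A\cap L}$. The definition in \cite{GL26} attaches
a concave function to each edge of a rooted tree; adding up the functions on
edges with the same set of descendants brings it into our form.

For a cluster $L$ and $A\subseteq L$, let $\Psi_L(A)$ be the part of the sum
$\Psi(A)$ that comes from the clusters contained in $L$ (including $L$
itself). Let $\calF_L$ be the collection of subsets of $L$ that maximize
$\Psi_L$ for their size. Thus $\calF_E=\calF$.

\subsection{Examples}\label{ssec.exa}

Rooted phylogenetic diversity is the case $\delta_L=(\ell_L,0,\ldots,0)$ with
$\ell_L\geq0$. The phylogenetic entropies of positive order in
\cite[Section 2]{GL26} have the same maximizers as strictly concave
functions, provided that the edge lengths are positive.

Our main example is an \defn{ultra triple} $(E,w,d)$ as in \cite{GP21}. Here
$w:E\to\VV$ is arbitrary, and $d$ is a symmetric $\VV$-valued function on
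pairs of distinct points with $d(a,b)\leq\max\set{d(a,c),d(b,c)}$ for
distinct $a,b,c$. The \defn{perimeter} of $A\subseteq E$ is
\[
\PER(A)=\sum_{a\in A}w(a)+\sum_{\set{a,b}\subseteq A,\ a\neq b}d(a,b),
\]
and the \defn{Bhargava greedoid} consists of the subsets that maximize the
perimeter for their size.

If $L\subseteq E$ and $\abs L\geq2$, let $\diam L$ be the largest distance in
$L$. The relation ``$a=b$ or $d(a,b)<\diam L$'' is an equivalence relation on
$L$ with at least two classes. Starting from $E$ and repeatedly splitting
into these classes, we obtain a hierarchy, whose clusters we call
\defn{balls}. Set $\delta_{\set e}(1)=w(e)$ for each point $e$, set
$\delta_E=0$ if $n\geq2$, and set
\[
\delta_C(j)=-(j-1)(\diam L-\diam C)
\]
whenever $C$ is a child of $L$ and $\abs C\geq2$. Since $\diam C<\diam L$,
the resulting function $\Psi$ is strictly concave. The following is a version
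of the tree model in \cite[Section 2]{GL26}.

\begin{proposition}\label{prop.per}
If $L$ is a ball with $\abs L\geq2$ and $A\subseteq L$, then
\begin{equation}\label{eq.per}
\PER(A)=\binom{\abs A}{2}\diam L+\sum_{C\text{ child of }L}\Psi_C(A\cap C).
\end{equation}
In particular, $\calF$ is the Bhargava greedoid.
\end{proposition}

\begin{proof}
Points in different children of $L$ have distance $\diam L$. Hence it
suffices to show that
$\PER(A\cap C)-\binom{\abs{A\cap C}}{2}\diam L=\Psi_C(A\cap C)$ for each
child $C$. This is clear if $C$ is a singleton. Otherwise it follows, by
induction, from \eqref{eq.per} for $C$ and the definition of $\delta_C$.
\end{proof}

\subsection{Linking greedoids and representability}

Let $D$ be a finite digraph whose vertex set contains $E$, and let
$s_1,\ldots,s_n$ be distinct vertices. A $k$-element set $A\subseteq E$ is
\defn{linked} from $s_1,\ldots,s_k$ if there are $k$ vertex-disjoint directed
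paths that start at these $k$ vertices and end at the $k$ points of $A$. The
collection of all $A\subseteq E$ that are linked from
$s_1,\ldots,s_{\abs A}$ is called a \defn{linking greedoid}
\cite[Section IV.2.15]{KLS91}.

For an $n\times n$ matrix $R$ with columns indexed by $E$, let $R[A]$ be the
minor formed by the first $\abs A$ rows and the columns in $A$, with
$R[\varnothing]=1$. We say that $R$ \defn{represents} $\calF$ if
$\calF=\set{A\mid R[A]\neq0}$. If such a matrix exists over $\KK$, then
$\calF$ is \defn{representable over $\KK$}; in the language of \cite{Gri24},
it is a Gaussian elimination greedoid over $\KK$. Linking greedoids and
representable greedoids are strong greedoids \cite[Section IX.4]{KLS91}.

\section{The $\nu_L$ invariants and their ties}

Fix a concave phylogenetic function $\Psi$. For each cluster $L$, define
$\nu_L(1),\ldots,\nu_L(\abs L)$ by requiring that
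$\nu_L(1)+\cdots+\nu_L(k)$ be the largest value of $\Psi_L$ on a $k$-element
subset of $L$.

Now let $\abs L\geq2$. A \defn{slot} of $L$ is a pair $(C,j)$, where $C$ is a
child of $L$ and $1\leq j\leq\abs C$. Its \defn{value} is $\nu_C(j)$. Let
\[
\sigma_L(1)\geq\sigma_L(2)\geq\cdots\geq\sigma_L(\abs L)
\]
be the values of the slots of $L$, listed with multiplicity. For
$\lambda\in\VV$, put
\[
a_C(\lambda)=\abs{\set{j\mid\nu_C(j)>\lambda}},\qquad
b_C(\lambda)=\abs{\set{j\mid\nu_C(j)\geq\lambda}}.
\]

\begin{lemma}\label{lem.merge}
Each sequence $\nu_L$ is weakly decreasing. If $\abs L\geq2$, then:
\begin{enumerate}
\item[\textbf{(a)}] We have $\nu_L(k)=\sigma_L(k)+\delta_L(k)$ for all $k$.
\item[\textbf{(b)}] A set $A\subseteq L$ lies in $\calF_L$ if and only if
there is a $\lambda\in\VV$ such that every child $C$ of $L$ satisfies
\begin{equation}\label{eq.merge}
A\cap C\in\calF_C\quad\text{and}\quad
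a_C(\lambda)\leq\abs{A\cap C}\leq b_C(\lambda).
\end{equation}
If $A\in\calF_L$ is nonempty, we may take $\lambda=\sigma_L(\abs A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\abs L$; singletons are trivial. Let $A\subseteq L$ have
size $k$, and put $k_C=\abs{A\cap C}$. Then
\[
\Psi_L(A)-\sum_{j=1}^k\delta_L(j)=\sum_C\Psi_C(A\cap C)
\leq\sum_C\sum_{j=1}^{k_C}\nu_C(j)\leq\sum_{j=1}^k\sigma_L(j).
\]
The first inequality is an equality if and only if $A\cap C\in\calF_C$ for
all $C$. The second is an equality if and only if, for some $\lambda$, the
slots $(C,j)$ with $j\leq k_C$ include all slots of value $>\lambda$ and none
of value $<\lambda$. In that case $\lambda=\sigma_L(k)$ works if $k\geq1$.
Since each $\nu_C$ is weakly decreasing, this condition says that
$a_C(\lambda)\leq k_C\leq b_C(\lambda)$ for all $C$.

For every $k\geq1$, we have
$\sum_Ca_C(\sigma_L(k))\leq k\leq\sum_Cb_C(\sigma_L(k))$, so some $A$ of size
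$k$ makes both inequalities equalities. This proves \textbf{(a)} and
\textbf{(b)}, and \textbf{(a)} shows that $\nu_L$ is weakly decreasing.
\end{proof}

\begin{definition}
The \defn{tie number} $\tau(\Psi)$ is the largest $m$ for which some cluster
has $m$ children $C$ whose sequences $\nu_C$ all contain one common value.
For $n=1$, we set $\tau(\Psi)=1$.
\end{definition}

Lemma~\ref{lem.merge} \textbf{(a)} computes $\tau(\Psi)$ by merging sorted
lists from the leaves upwards. If $\Psi$ is strictly concave, it also shows
that $\nu_C$ is strictly decreasing for $C\neq E$. Then $\tau(\Psi)$ is the
largest multiplicity of a value in any of the sequences $\sigma_L$.

The next notion refers only to the greedoid, not to the function behind it.

\begin{definition}
A \defn{pencil of size $m$} in a collection $\mathcal G$ of sets is a pair
$(A,S)$ of disjoint sets such that $\abs S=m$ and $A\cup T\in\mathcal G$ for
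all $T\subseteq S$ with $\abs T\in\set{1,2}$.
\end{definition}

\section{The main theorems}

\begin{theorem}\label{thm.link}
For every concave phylogenetic function, $\calF$ is a linking greedoid, and
the digraph can be chosen acyclic.
\end{theorem}

\begin{theorem}\label{thm.exact}
Let $\Psi$ be strictly concave. For any field $\KK$, the following are
equivalent:
\begin{enumerate}
\item[\textbf{(i)}] The greedoid $\calF$ is representable over $\KK$.
\item[\textbf{(ii)}] The greedoid $\calF$ has no pencil of size greater than
$\abs\KK$.
\item[\textbf{(iii)}] We have $\abs\KK\geq\tau(\Psi)$.
\end{enumerate}
\end{theorem}

For an ultra triple, \cite[Section 5]{GP21} defines invariants $\nuo_k(L)$
that generalize those of Bhargava. They are characterized by the fact that
$\nuo_1(L)+\cdots+\nuo_k(L)$ is the largest perimeter of a $k$-element subset
of $L$.

\begin{corollary}\label{cor.ultra}
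The Bhargava greedoid of an ultra triple with $n\geq2$ points is a linking
greedoid. It is representable over $\KK$ if and only if, for each ball $L$
with $\abs L\geq2$, no value occurs more than $\abs\KK$ times in the sequence
\[
\nuo_k(L)-(k-1)\diam L\qquad(k=1,2,\ldots,\abs L).
\]
\end{corollary}

\begin{proof}
By \eqref{eq.per} and Lemma~\ref{lem.merge} \textbf{(a)}, the displayed
sequence is $\sigma_L$. Apply Theorems~\ref{thm.link} and~\ref{thm.exact} to
the strictly concave function of Section~\ref{ssec.exa}.
\end{proof}

\begin{example}
If $w$ is constant, then all $\nu_C(1)$ are equal. So $\tau$ is the largest
number of children of a ball, which is the largest number of mutually
equidistant points. This is the criterion of \cite{Gri24}.

For a nonconstant example, also from \cite{Gri24}, take $E=\set{0,1,2,3,4}$,
$w(e)=\max\set{e,1}$ and $d(e,f)=\min\set{3,\max\set{4-e,4-f}}$. The balls
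$\set{3,4}$, $\set{2,3,4}$ and $E$ have the sequences $\sigma=(4,3)$,
$(4,2,2)$ and $(4,1,1,1,0)$, respectively. Hence $\tau=3$, and $\FF_2$ is the
only field that fails.
\end{example}

Without strictness, the admissible fields need not be determined by any
threshold.

\begin{proposition}\label{prop.16}
There is a concave phylogenetic function on $19$ points whose greedoid is
representable over $\FF_{16}$ but not over $\FF_{17}$.
\end{proposition}

What remains in general is a bound beyond which all fields work. In the
strictly concave case $n$ is such a bound, but otherwise it must be
exponential.

\begin{theorem}\label{thm.exp}\leavevmode
\begin{enumerate}
\item[\textbf{(a)}] For every concave phylogenetic function, $\calF$ is
representable over every field with at least $\abs\calF$ elements, and thus
over every field with at least $2^n$ elements.
\item[\textbf{(b)}] For each $\eta>0$, there are a constant $c>0$ and a set
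$\mathcal P$ of primes, having at most $X^\eta$ members below $X$ for every
$X>1$, with the following property. For each $n\geq24$, there is an
integer-valued concave phylogenetic function on $n$ points whose greedoid is
not representable over $\FF_p$ for any prime $p<2^{cn}$ outside $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.exp}
Let $q(n)$ be the least integer such that the greedoid of every concave
phylogenetic function on $n$ points is representable over every field of size
at least $q(n)$. Then $q(n)=2^{\Theta(n)}$. The same holds with
``characteristic'' in place of ``size''.
\end{corollary}

\begin{proof}
Part \textbf{(a)} gives the upper bound. Take $\eta=1/2$ in part
\textbf{(b)}. By the prime number theorem, for large $n$ there is a prime
outside $\mathcal P$ between $2^{cn-1}$ and $2^{cn}$.
\end{proof}

\section{The digraph}

Let $D$ be the digraph whose vertices are the pairs $(L,k)$, where $L$ is a
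cluster and $1\leq k\leq\abs L$. We draw an arc
\[
(L,k)\longrightarrow(C,j)\qquad
\text{whenever $C$ is a child of $L$ and }\nu_C(j)=\sigma_L(k).
\]
We identify each point $e$ with the vertex $(\set e,1)$. The digraph is
acyclic, since each arc leads to a smaller cluster.

\begin{lemma}\label{lem.twin}
If $\nu_L(k)=\nu_L(k')$, then $(L,k)$ and $(L,k')$ have the same
out-neighbors.
\end{lemma}

\begin{proof}
We may assume $\abs L\geq2$. The sequence $\nu_L$ is the sum of the two
weakly decreasing sequences $\sigma_L$ and $\delta_L$. Hence
$\nu_L(k)=\nu_L(k')$ forces $\sigma_L(k)=\sigma_L(k')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.link}]
We prove the following by induction on $\abs L$; the case $L=E$ is the
theorem.
\begin{equation}\label{eq.link}
\begin{gathered}
\text{A $k$-element set $A\subseteq L$ lies in $\calF_L$}\\
\text{if and only if it is linked from $(L,1),\ldots,(L,k)$.}
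\end{gathered}
\end{equation}
This is clear if $\abs L=1$ or $k=0$. Otherwise, put $\lambda=\sigma_L(k)$
and $k_C=\abs{A\cap C}$ for each child $C$.

$\Longrightarrow$: By Lemma~\ref{lem.merge}, the slots $(C,j)$ with
$j\leq k_C$ have the values $\sigma_L(1),\ldots,\sigma_L(k)$ in some order.
So there are $k$ disjoint arcs from $(L,1),\ldots,(L,k)$ to these slots.
Also, $A\cap C\in\calF_C$ is linked from $(C,1),\ldots,(C,k_C)$ by induction.
Paths belonging to different children cannot meet. Concatenating gives the
required linking.

$\Longleftarrow$: Take a linking, and let $J_C$ be the set of all $j$ such
that $(C,j)$ is the second vertex of one of its paths. These paths are
exactly the ones that end in $C$, so $\abs{J_C}=k_C$. The $k$ second vertices
are distinct slots with values $\sigma_L(1),\ldots,\sigma_L(k)$. Therefore
they include every slot of value $>\lambda$ and none of value $<\lambda$;
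that is,
\[
\set{1,\ldots,a_C(\lambda)}\subseteq J_C\subseteq\set{1,\ldots,b_C(\lambda)}.
\]
In particular, $a_C(\lambda)\leq k_C\leq b_C(\lambda)$.

Deleting the first vertices links $A\cap C$ from the vertices $(C,j)$ with
$j\in J_C$. A path starting at some $(C,j)$ visits no other $(C,j')$, and the
vertices $(C,j)$ with $a_C(\lambda)<j\leq b_C(\lambda)$ have the same
out-neighbors by Lemma~\ref{lem.twin}. Hence we can move the starting points
within this range so that $A\cap C$ is linked from $(C,1),\ldots,(C,k_C)$.
(If $C$ is a singleton, nothing needs to be moved.) By induction,
$A\cap C\in\calF_C$. Thus \eqref{eq.merge} holds, and $A\in\calF_L$.
\end{proof}

Deleting the path that starts at $(L,k)$ in \eqref{eq.link} shows that
\begin{equation}\label{eq.access}
\text{each nonempty $A\in\calF_L$ contains a point $e$ with
$A\setminus\set e\in\calF_L$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.exp} \textbf{(a)}]
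Assign an indeterminate to each arc of $D$, and give each path the product of
its indeterminates as its weight. Let the $(k,e)$ entry of $R$ be the total
weight of all paths from $(E,k)$ to $e$. By Lindstr\"om's lemma \cite{Lin73},
$R[A]$ is the sum, with signs, of the weights of all linkings of $A$ from
$(E,1),\ldots,(E,\abs A)$. Distinct linkings give distinct squarefree
monomials. So, over any field, $R[A]$ has degree at most $1$ in each
indeterminate, and is nonzero if and only if $A\in\calF$.

The product of the $R[A]$ over all nonempty $A\in\calF$ is a nonzero
polynomial of degree less than $\abs\calF\leq\abs\KK$ in each indeterminate.
Hence it is nonzero at some point with coordinates in $\KK$. Evaluating $R$
there gives a representation.
\end{proof}

\section{The matrix}

We now prove Theorem~\ref{thm.exact}. The first two lemmas do not need
strictness. The first is a variant of the obstruction used in \cite{Gri24}
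for constant weights.

\begin{lemma}\label{lem.pencil}
If $\calF$ is representable over $\KK$ and has a pencil of size $m$, then
$m\leq\abs\KK$.
\end{lemma}

\begin{proof}
Let $(A,S)$ be the pencil; we may assume $m\geq2$. Put $k=\abs A+2$, and let
$v_e\in\KK^k$ consist of the first $k$ entries of column $e$ of a
representing matrix. For distinct $e,f\in S$, the vectors indexed by
$A\cup\set{e,f}$ form a basis. So the quotient $U$ of $\KK^k$ by the span of
the $v_a$ with $a\in A$ is $2$-dimensional, and the $v_e$ with $e\in S$ are
pairwise independent in $U$.

Let $\varphi(v)$ be the determinant of the first $k-1$ entries of the columns
$v_a$ (for $a\in A$) and $v$. This defines a linear form on $U$, and
$\varphi(v_e)\neq0$ for $e\in S$ because $A\cup\set e\in\calF$. The vectors
$v_e/\varphi(v_e)$ are thus $m$ distinct points of the affine line
$\varphi=1$ in $U$, which has $\abs\KK$ points.
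\end{proof}

\begin{lemma}\label{lem.lift}
If $\tau(\Psi)\geq2$, then $\calF$ has a pencil of size $\tau(\Psi)$.
\end{lemma}

\begin{proof}
Let $m=\tau(\Psi)$. Choose a cluster $L$, a value $\lambda$, and $m$ children
$C_1,\ldots,C_m$ of $L$ with $a_{C_i}(\lambda)<b_{C_i}(\lambda)$. For every
child $C$ of $L$, choose $A_C\in\calF_C$ of size $a_C(\lambda)$. By
\eqref{eq.access}, we can arrange that $A_{C_i}\cup\set{e_i}\in\calF_{C_i}$
for some $e_i\in C_i\setminus A_{C_i}$. By Lemma~\ref{lem.merge}
\textbf{(b)}, the pair $\left(\bigcup_CA_C,\set{e_1,\ldots,e_m}\right)$ is a
pencil in $\calF_L$.

It remains to move a pencil $(A,S)$ of size $m$ from $\calF_C$ to $\calF_M$,
whenever $C$ is a child of a cluster $M$. Put $j=\abs A+2$ and
$\mu=\nu_C(j)$. Then $a_C(\mu)\leq j-1<j\leq b_C(\mu)$. For every other child
$C'$ of $M$, add to $A$ a member of $\calF_{C'}$ of size $a_{C'}(\mu)$. By
Lemma~\ref{lem.merge} \textbf{(b)}, the enlarged set and $S$ form a pencil in
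$\calF_M$. Repeating this step, we reach $E$.
\end{proof}

\begin{lemma}\label{lem.vdm}
If $\Psi$ is strictly concave and $\abs\KK\geq\tau(\Psi)$, then every
$\calF_L$ is represented by a matrix $R_L$ over $\KK$.
\end{lemma}

\begin{proof}
We use induction on $\abs L$, starting with $R_{\set e}=(1)$. Let
$\abs L\geq2$. For a slot $(C,j)$, let $r_{C,j}\in\KK^L$ be the $j$-th row of
$R_C$, extended by zeros.

Suppose that the value $\lambda$ occupies the positions $a+1,\ldots,a+m$ of
$\sigma_L$, and let $(C_1,j_1),\ldots,(C_m,j_m)$ be the slots of this value.
By strictness, the children $C_i$ are distinct and
$j_i=a_{C_i}(\lambda)+1=b_{C_i}(\lambda)$. In particular
$m\leq\tau(\Psi)\leq\abs\KK$. Choose distinct $x_1,\ldots,x_m\in\KK$, and let
row $a+t$ of $R_L$ be
\[
\sum_{i=1}^mx_i^{t-1}\,r_{C_i,j_i}\qquad(1\leq t\leq m),
\]
where $0^0=1$. Doing this for every $\lambda$ defines $R_L$.

Let $A\subseteq L$ have size $a+t$ with $1\leq t\leq m$. The first $a$ rows
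of $R_L$ are obtained from the rows $r_{C,j}$ of value $>\lambda$ by an
invertible block-diagonal matrix with Vandermonde blocks. Expanding the next
$t$ rows multilinearly, we see that $R_L[A]$ is a nonzero multiple of
\begin{equation}\label{eq.cb}
\sum_{I\subseteq\set{1,\ldots,m},\ \abs I=t}
\det\left(x_i^{s-1}\right)_{1\leq s\leq t,\ i\in I}\cdot\Delta_I .
\end{equation}
Here $\Delta_I$ is the determinant, on the columns $A$, of the rows of value
$>\lambda$ together with the rows $r_{C_i,j_i}$ for $i\in I$. These rows
consist of the first $k_C(I)$ rows of each $R_C$, where
$k_C(I)=a_C(\lambda)+1$ if $C=C_i$ for some $i\in I$, and
$k_C(I)=a_C(\lambda)$ otherwise. Rows from different children have disjoint
supports. Therefore
\[
\Delta_I=\begin{cases}
\pm\prod_CR_C[A\cap C],&\text{if $\abs{A\cap C}=k_C(I)$ for all $C$;}\\
0,&\text{otherwise.}
\end{cases}
\]
The first case occurs for at most one $I$, and it occurs for one if and only
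if $a_C(\lambda)\leq\abs{A\cap C}\leq b_C(\lambda)$ for all $C$. The
Vandermonde determinants in \eqref{eq.cb} are nonzero. By induction, it
follows that $R_L[A]\neq0$ if and only if \eqref{eq.merge} holds with
$\lambda=\sigma_L(\abs A)$, that is, if and only if $A\in\calF_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exact}]
Lemmas~\ref{lem.pencil}, \ref{lem.lift} and~\ref{lem.vdm} give the
implications \textbf{(i)}$\Rightarrow$\textbf{(ii)},
\textbf{(ii)}$\Rightarrow$\textbf{(iii)} and
\textbf{(iii)}$\Rightarrow$\textbf{(i)}, respectively.
\end{proof}

\section{The exponential lower bound}

We shall construct a greedoid such that any representation over $\FF_p$
produces a chain of proper subsets of projective lines. Expansion in
$\SL_2(\FF_p)$ forces these subsets to grow geometrically, so the chain must
be short.

\subsection{Expansion in $\SL_2(\FF_p)$}

For a pair $\alpha,\beta$ generating $\SL_2(\FF_p)$, consider the averaging
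operator $M=\frac14(\alpha+\alpha^{-1}+\beta+\beta^{-1})$ on the real
functions on this group with sum zero. Its \defn{spectral gap} is $1$ minus
its largest eigenvalue. Let $\gamma(p)$ be the smallest spectral gap over all
generating pairs.

\begin{theorem}[Breuillard and Gamburd {\cite[Theorem 1.1]{BG10}}]\label{thm.BG}
For each $\eta>0$ there is a $\gamma_0>0$ such that, for every $X>1$, at most
$X^\eta$ primes $p<X$ satisfy $\gamma(p)<\gamma_0$.
\end{theorem}

The group acts transitively on the $p+1$ points of the projective line, so
functions on the line pull back to functions on the group. Let $Y$ be a
subset of the line. Applying the inequality
$\langle f-Mf,f\rangle\geq\gamma(p)\langle f,f\rangle$ to the indicator
function of $Y$ minus its mean, we obtain
\begin{equation}\label{eq.expand}
\abs{\alpha Y\setminus Y}+\abs{\beta Y\setminus Y}
\geq2\gamma(p)\,\frac{\abs Y(p+1-\abs Y)}{p+1}
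\end{equation}
for every generating pair $\alpha,\beta$.

\subsection{Four vectors give a generating pair}

\begin{lemma}\label{lem.gen}
Let $G$ and $G'$ be $2$-dimensional vector spaces over $\FF_p$. Let
$u_1,\ldots,u_4\in G$ be pairwise independent, let $u'_1,\ldots,u'_4\in G'$
be pairwise independent, and assume that the four vectors $v_e=u'_e-u_e$ form
a basis of $G\oplus G'$. For $e\neq f$, let $g_{ef}:G\to G'$ be the
isomorphism with $u_e\mapsto u'_e$ and $u_f\mapsto u'_f$, and put
$h_{ef}=g_{12}^{-1}g_{ef}\in\GL(G)$. Then the commutators
\[
\alpha=[h_{13},h_{14}]\qquad\text{and}\qquad\beta=[h_{23},h_{24}]
\]
generate $\SL(G)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a nonzero linear form on $G$ with $\varphi(u_1)=0$. For
$e\in\set{3,4}$, the map $h_{1e}$ fixes $u_1$, so
$h_{1e}x=x+\varphi(x)w_e$ for some $w_e\in G$.

Define a linear surjection $\theta:G\oplus G'\to G$ by
$\theta(x+x')=x+g_{12}^{-1}x'$. Then $\theta(v_1)=\theta(v_2)=0$, while
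\[
\theta(v_e)=h_{1e}u_e-u_e=\varphi(u_e)w_e\qquad\text{for }e\in\set{3,4}.
\]
Since the $v_e$ span $G\oplus G'$, the vectors $w_3,w_4$ form a basis of $G$.
In particular, $\varphi(w_3)$ and $\varphi(w_4)$ are not both zero. Now
\[
(h_{13}h_{14}-h_{14}h_{13})\,x
=\varphi(x)\bigl(\varphi(w_4)w_3-\varphi(w_3)w_4\bigr),
\]
so $h_{13}$ and $h_{14}$ do not commute. Thus $\alpha$ is not the identity,
has determinant $1$, and fixes $u_1$. By symmetry, the same holds for $\beta$
and $u_2$. In the basis $u_1,u_2$, we therefore have
\[
\alpha=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\t&1\end{pmatrix}
\qquad\text{with }s,t\neq0.
\]
As $p$ is prime, the powers of these two matrices include all elementary
transvections, and these generate $\SL_2(\FF_p)$.
\end{proof}

\subsection{The greedoid}

Let $n\geq12$ and $N=\lfloor n/4\rfloor$. Choose disjoint $4$-element
\defn{blocks} $B_1,\ldots,B_N\subseteq E$, and put
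$L_i=B_1\cup\cdots\cup B_i$. The \defn{heights} of a set $A$ are the integers
$H_i(A)=\abs{A\cap L_i}-2i$. Define
\begin{equation}\label{eq.band}
\Psi(A)=-\abs{A\setminus L_N}-\sum_{i=1}^{N-1}\max\set{0,\ \abs{H_i(A)}-1}.
\end{equation}
Up to an additive constant, this is a concave phylogenetic function for the
hierarchy consisting of $E$, the singletons, and $L_1,\ldots,L_{N-1}$.

Call the $2N$-element members of its greedoid $\calF$ \defn{bases}. They are
the $2N$-element subsets of $L_N$ whose heights $H_1,\ldots,H_{N-1}$ all lie
in $\set{-1,0,1}$. With $H_0=H_N=0$, a basis has $2+H_i-H_{i-1}$ points in
$B_i$, a number between $0$ and $4$. Hence every sequence of heights in
$\set{-1,0,1}$ occurs, and the points within each block can be chosen freely.

\begin{proposition}\label{prop.band}
If the greedoid of \eqref{eq.band} is representable over $\FF_p$, then
\[
\bigl(1+\gamma(p)/4\bigr)^{N-2}\leq p^2 .
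\]
\end{proposition}

\begin{proof}
The first $2N$ rows of a representing matrix give vectors
$v_e\in V=\FF_p^{2N}$ such that a set of points indexes a basis of $V$
exactly when it is a basis in the above sense. Write $\langle S\rangle$ for
the span of the $v_e$ with $e\in S$. Its dimension is the largest size of the
intersection of $S$ with a basis.

\textit{Step 1: a chain of planes.}
For $1\leq i\leq N-1$, put
\[
P_i=\langle L_i\rangle,\qquad Q_i=\langle L_N\setminus L_i\rangle,\qquad
G_i=P_i\cap Q_i .
\]
Bases with $H_i=1$ and with $H_i=-1$ show that $\dim P_i=2i+1$ and
$\dim Q_i=2(N-i)+1$. Since $P_i+Q_i=V$, we get $\dim G_i=2$.

Now let $2\leq i\leq N-1$ and $W=\langle B_i\rangle$. A basis with
$(H_{i-1},H_i)=(-1,1)$ contains $B_i$, so $\dim W=4$. From $P_{i-1}+W=P_i$ we
get $\dim(P_{i-1}\cap W)=2$. This intersection lies in $G_{i-1}$, so it
equals $G_{i-1}$. In the same way, $W+Q_i=Q_{i-1}$ gives $W\cap Q_i=G_i$.
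A basis with $(H_{i-1},H_i)=(1,-1)$ avoids $B_i$, so $P_{i-1}+Q_i=V$, and
this sum is direct by counting dimensions. Consequently
\[
W=G_{i-1}\oplus G_i .
\]

For $e\in B_i$, write $v_e=u'_e-u_e$ with $u_e\in G_{i-1}$ and $u'_e\in G_i$.
Let $e,f\in B_i$ be distinct. A basis that contains $e,f$ and has
$H_{i-1}=H_i=1$ shows that $v_e,v_f$ are independent modulo $P_{i-1}$. Hence
$u'_e,u'_f$ are independent. A basis that contains $e,f$ and has
$H_{i-1}=H_i=-1$ shows that $v_e,v_f$ are independent modulo $Q_i$. Hence
$u_e,u_f$ are independent. So Lemma~\ref{lem.gen} applies to $B_i$, with
$G=G_{i-1}$ and $G'=G_i$. Its maps $g_{ef}$ satisfy
\begin{equation}\label{eq.transport}
g_{ef}x-x\in\langle\set{e,f}\rangle\qquad\text{for all }x\in G_{i-1},
\end{equation}
since this holds for $x=u_e$ and for $x=u_f$.

\textit{Step 2: a chain of proper subsets.}
Call $A\subseteq L_i$ \defn{balanced} if it has exactly two points in each of
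$B_1,\ldots,B_i$. Let $Y_i$ be the set of $1$-dimensional subspaces of $G_i$
that lie in $\langle A\rangle$ for some balanced $A\subseteq L_i$. By
\eqref{eq.transport},
\begin{equation}\label{eq.incl}
g_{ef}Y_{i-1}\subseteq Y_i\qquad\text{for all distinct }e,f\in B_i
\quad(2\leq i\leq N-1).
\end{equation}
Two points of $B_1$ span a plane in the $3$-dimensional space $P_1$, and this
plane meets $G_1$ nontrivially. So $Y_1\neq\varnothing$. Likewise, a
$2$-element set $T\subseteq B_N$ spans a plane in $Q_{N-1}$ that contains a
$1$-dimensional subspace $\ell$ of $G_{N-1}$. For every balanced
$A\subseteq L_{N-1}$, the set $A\cup T$ is a basis, so
$\langle A\rangle\cap\langle T\rangle=0$. Hence $\ell\notin Y_{N-1}$.
Writing $y_i=\abs{Y_i}$, we conclude that
\begin{equation}\label{eq.range}
1\leq y_1\leq y_2\leq\cdots\leq y_{N-1}\leq p .
\end{equation}

\textit{Step 3: growth.}
Fix $2\leq i\leq N-1$, label the points of $B_i$ by $1,2,3,4$, and put
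$Y=Y_{i-1}$. For $h\in\GL(G_{i-1})$, let $\partial(h)=\abs{hY\setminus Y}$.
Then $\partial(h^{-1})=\partial(h)$ and
$\partial(hh')\leq\partial(h)+\partial(h')$. By \eqref{eq.incl},
\[
\partial(h_{ef})=\abs{g_{ef}Y\setminus g_{12}Y}
\leq\abs{Y_i\setminus g_{12}Y}=y_i-y_{i-1}.
\]
So the commutators in Lemma~\ref{lem.gen} satisfy
$\partial(\alpha),\partial(\beta)\leq4(y_i-y_{i-1})$. They generate
$\SL(G_{i-1})$, so \eqref{eq.expand} applies. With $\kappa=\gamma(p)/4$ and
$z=y_{i-1}/(p+1)$, it gives
\[
y_i-y_{i-1}\geq\kappa\,(p+1)\,z(1-z).
\]
Put $\rho_j=y_j/(p+1-y_j)$. The last inequality is equivalent to each of
\[
y_i\geq y_{i-1}(1+\kappa-\kappa z)\qquad\text{and}\qquad
p+1-y_i\leq(p+1-y_{i-1})(1-\kappa z).
\]
In particular $1-\kappa z>0$, and
\[
\frac{\rho_i}{\rho_{i-1}}\geq\frac{1+\kappa-\kappa z}{1-\kappa z}
\geq1+\kappa .
\]
By \eqref{eq.range}, we have $\rho_1\geq1/p$ and $\rho_{N-1}\leq p$.
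Multiplying the $N-2$ inequalities proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exp} \textbf{(b)}]
Take $\gamma_0$ from Theorem~\ref{thm.BG}, let
$\mathcal P=\set{p\mid\gamma(p)<\gamma_0}$, and let
$c=\frac1{16}\log_2(1+\gamma_0/4)$. For $n\geq24$, we have $N-2\geq n/8$. If
the greedoid of \eqref{eq.band} is representable over $\FF_p$ with
$p\notin\mathcal P$, then Proposition~\ref{prop.band} gives
$p\geq(1+\gamma_0/4)^{n/16}=2^{cn}$.
\end{proof}

We have not determined the best constant in the exponent. The exceptional
set $\mathcal P$ would disappear if $\inf_p\gamma(p)>0$, which is a case of
the uniform expansion conjecture (see \cite{BB26}). Our proof says nothing
about fields that are not prime, and so it leaves the following open.

\begin{question}
Is the \emph{smallest} field over which the greedoid of \eqref{eq.band} is
representable of size $2^{\Omega(n)}$?
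\end{question}

\section{Appendix: A greedoid representable over $\FF_{16}$ but not over
$\FF_{17}$}

\begin{proof}[Proof of Proposition~\ref{prop.16}]
Let $E$ be the disjoint union of sets $B_1,B_2,B_3$ of sizes $5,5,9$, and put
$L=B_1\cup B_2$. The clusters are $E$, $L$, the $B_i$ and the singletons. Set
\[
\delta_{B_i}=(0,0,-2i,\ldots,-2i),\qquad\delta_L=(1,0,0,-1,\ldots,-1),
\]
and let all other $\delta$'s be zero. Then
$\nu_L=(1,0,0,-1,-3,-3,-3,-5,-5,-5)$. For $A\subseteq E$, put
$k_i=\abs{A\cap B_i}$. By Lemma~\ref{lem.merge}, a set with
$1\leq\abs A\leq5$ lies in $\calF$ if and only if
\begin{equation}\label{eq.small}
k_1,k_2,k_3\leq2\qquad\text{and}\qquad1\leq k_1+k_2\leq3 .
\end{equation}
A larger set lies in $\calF$ if and only if $(k_1,k_2,k_3)$ is one of
\begin{equation}\label{eq.large}
(2,2,2),\ldots,(5,2,2),\quad(5,3,2),\ldots,(5,5,2),\quad
(5,5,3),\ldots,(5,5,9).
\end{equation}

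\textit{There is no representation over $\FF_{17}$.}
Consider the first three rows of a representation. The first row is nonzero
exactly on $L$. So the columns in $L$ are points of an affine plane, and the
columns in $B_3$ are directions. By \eqref{eq.small}, the ten points are
distinct, the sets $B_1$ and $B_2$ lie on two lines, and neither line
contains a point of the other set. Moreover, the nine directions in $B_3$ are
distinct, and none is the direction of a line through two points of $L$. As
there are $18$ directions in all, $L$ determines at most $9$ directions.

If the two lines are parallel, then $L$ determines $1+\abs{S-T}$ directions
for some $5$-element sets $S,T\subseteq\FF_{17}$. If they meet, then, using
them as axes, we see that $L$ determines $2+\abs{ST^{-1}}$ directions for
some $5$-element sets $S,T\subseteq\FF_{17}^\times$. Kneser's theorem
\cite{Kne53} says that $\abs{S+T}\geq\abs{S+U}+\abs{T+U}-\abs U$ for nonempty
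subsets of a finite abelian group, where $U$ is the stabilizer of $S+T$. In
the first case it gives $\abs{S-T}\geq9$. In the second case the group has
order $16$, and the stabilizer orders $1,2,4,8,16$ give the lower bounds
$9,10,12,8,16$ for $\abs{ST^{-1}}$. Either way, $L$ determines at least $10$
directions, a contradiction.

\textit{There is a representation over $\FF_{16}$.}
Let $U\subseteq\FF_{16}^\times$ be the subgroup of order $5$, and fix
$z\in\FF_{16}^\times\setminus U$. Label each of $B_1$ and $B_2$ by the
elements of $U$, and label $B_3$ by the nine elements of
$\FF_{16}^\times\setminus(U\cup\set z)$. The column of a point with label $t$
begins with the six entries
\[
\begin{array}{ll}
(1,\ zt,\ t,\ 0,\ 0,\ 1)&\text{in }B_1,\\
(1,\ t,\ 0,\ 0,\ 0,\ 0)&\text{in }B_2,\\
(0,\ t+z,\ 1,\ t+z,\ 1,\ 0)&\text{in }B_3.
\end{array}
\]
In $B_1$ and $B_2$, the first three entries are $(1,y+zx,x)$ for the affine
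points $(x,y)=(t,0)$ and $(x,y)=(0,t)$, respectively. In $B_3$, they are
$(0,y+zx,x)$ for the direction $(x,y)=(1,t)$. A line through two points of
$L$ has slope in $U\cup\set{0,\infty}$, and this set contains neither $z$ nor
any label of $B_3$. Hence the minors of sizes $1,2,3$ are nonzero exactly as
\eqref{eq.small} requires.

For size $4$, subtract row $4$ from row $2$. Then rows $1,2$ vanish on $B_3$,
and row $4$ vanishes on $L$, so the minor is zero unless $k_3\in\set{1,2}$.
For $k_3=1$ or $k_3=2$, it is a nonzero multiple of the minor of $A\cap L$,
which has size $3$ or $2$. For size $5$, also subtract row $5$ from row $3$.
The minor is then zero unless $k_3=2$, in which case it is a nonzero multiple
of the minor of $A\cap L$. This agrees with \eqref{eq.small}.

Finally, the first six rows span the same space as the functions $1$ and $t$
on each $B_i$, extended by zeros. As the remaining $13$ rows, take
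$t^2,t^3,t^4$ on $B_1$, then $t^2,t^3,t^4$ on $B_2$, and then
$t^2,\ldots,t^8$ on $B_3$, again extended by zeros. For $k\geq6$, the first
$k$ rows are row-equivalent to a direct sum of three Vandermonde matrices,
whose numbers of rows are given by \eqref{eq.large}. So the minors of these
sizes are nonzero exactly on $\calF$ as well.
\end{proof}

\begin{thebibliography}{MMM99}

\bibitem[BB26]{BB26} O.~Becker and E.~Breuillard,
\emph{Uniform expansion in finite groups of Lie type},
arXiv:2608.00755.

\bibitem[Bha97]{Bha97} M.~Bhargava,
\emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind
rings}, J. Reine Angew. Math. \textbf{490} (1997), 101--127.

\bibitem[BMN03]{BMN03} J.~Bonin, A.~de~Mier and M.~Noy,
\emph{Lattice path matroids: enumerative aspects and Tutte polynomials},
J. Combin. Theory Ser. A \textbf{104} (2003), 63--94.

\bibitem[Bor22]{Bor22} J.~Boretsky,
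\emph{Totally nonnegative tropical flags and the totally nonnegative flag
Dressian}, arXiv:2208.09128.

\bibitem[BG10]{BG10} E.~Breuillard and A.~Gamburd,
\emph{Strong uniform expansion in $\mathrm{SL}(2,p)$},
Geom. Funct. Anal. \textbf{20} (2010), 1201--1209; arXiv:0911.3022.

\bibitem[GGY20]{GGY20} S.~Gopi, V.~Guruswami and S.~Yekhanin,
\emph{Maximally recoverable LRCs: a field size lower bound and constructions
for few heavy parities}, IEEE Trans. Inform. Theory \textbf{66} (2020),
6066--6083; arXiv:1710.10322.

\bibitem[Gri24]{Gri24} D.~Grinberg,
\emph{The Bhargava greedoid as a Gaussian elimination greedoid},
Electron. J. Combin. \textbf{31}(2) (2024), P2.28; arXiv:2001.05535.
Numbering follows the arXiv version.

\bibitem[GL26]{GL26} D.~Grinberg and B.~Liber,
\emph{Positive greedoids from concave phylogenetic functions},
arXiv:2612.02365.

\bibitem[GP21]{GP21} D.~Grinberg and F.~Petrov,
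\emph{A greedoid and a matroid inspired by Bhargava's $p$-orderings},
Electron. J. Combin. \textbf{28}(3) (2021), P3.6; arXiv:1909.01965.
Numbering follows the arXiv version.

\bibitem[Kne53]{Kne53} M.~Kneser,
\emph{Absch\"atzung der asymptotischen Dichte von Summenmengen},
Math. Z. \textbf{58} (1953), 459--484.

\bibitem[KLS91]{KLS91} B.~Korte, L.~Lov\'asz and R.~Schrader,
\emph{Greedoids}, Springer, 1991.

\bibitem[KM23]{KM23} D.~Krachun and R.~Mirgalimova,
\emph{Strong greedoid structure of $r$-removed $P$-orderings},
arXiv:2309.10104.

\bibitem[Lin73]{Lin73} B.~Lindstr\"om,
\emph{On the vector representations of induced matroids},
Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem[MSS07]{MSS07} V.~Moulton, C.~Semple and M.~Steel,
\emph{Optimizing phylogenetic diversity under constraints},
J. Theoret. Biol. \textbf{246} (2007), 186--194.

\bibitem[Mur03]{Mur03} K.~Murota,
\emph{Discrete Convex Analysis}, SIAM, 2003.

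\bibitem[Pad23]{Pad23} C.~Padr\'o,
\emph{Efficient representation of lattice path matroids},
arXiv:2310.10489.

\end{thebibliography}

\end{document}
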